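# Coordinating Two Disks in O(n log n) Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the *two-disk coordination problem*: Can two disks, confined to a polygonal region with $n$ vertices and any number of holes, travel from given start positions to given targets without overlapping? The best known bound, $O(n^2)$, dates from the 1980s. We give a deterministic $O(n\log n)$-time decision algorithm in the real-RAM model for congruent disks, and more generally for any fixed ratio of the radii. The algorithm is exact and assumes nothing about clearance, obstacle density, or general position. Its running time is optimal for algebraic computation trees. If a motion exists, the algorithm also finds one with $O(n)$ moves, in each of which one disk rests while the other follows a segment or a part of a precomputed chain.

## 1 Introduction

The *$r$-inset* of a polygonal region $W$ consists of the centers of all disks of radius $r$ that fit into $W$. It solves the motion-planning problem for one disk, which can travel between two positions exactly if they lie in the same component of the inset. If $W$ has $n$ vertices, this takes $O(n\log n)$ time to check.

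Now let two round robots share a floor. One may have to wait in a niche while the other passes, and in a tight room they may have to edge around each other in many small steps. Their joint free space is four-dimensional, and even one of its components can have $\Omega(n^2)$ vertices. We ask whether the second robot really costs an additional factor of $n$. The question has two variants:

**Problem 1: the decision problem.** Given $W$, radii $r_1,r_2>0$, and non-overlapping start and target placements of two disks with these radii, decide whether the disks can move from start to target inside $W$ without overlapping.

**Problem 2: finding a motion.** If they can, describe such a motion.

Schwartz and Sharir [14] solved both problems in $O(n^3)$ time. Yap [17] improved this to $O(n^2)$, and Sharir and Sifrony [15] obtained the same bound for a wider class of robot pairs. Ramanathan and Alagar [13] give $O(n^k)$ for $k$ disks; for unbounded $k$ the problem is PSPACE-hard [1]. These upper bounds are still the ones quoted in recent work [2, 3, 7]. A practical two-disk planner appears in [11]. Aronov et al. [4] achieve $O(n\log n)$ time if the obstacles have *low density* in the sense of [16]. However, that assumption excludes, for instance, many long spikes that end close together. To our knowledge, the existence of a subquadratic algorithm for arbitrary polygonal regions has remained open, even for two unit disks.

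**Contributions.** We solve Problem 1 in $O(n\log n)$ time for every fixed ratio $\rho$ of the larger to the smaller radius (Theorem 7), and this is optimal. Within the same time we solve Problem 2 by a sequence of $O(n)$ moves, each recorded in constant space. The hidden constants are polynomial in $\rho$. We do not improve the quadratic bound when $\rho$ is unrestricted.

Our starting point is the work of Berberich, Halperin, Kerber and Pogalnikova [6] on deconstructing offsets. They observe that an inset is an *indented region*, bounded by segments and by concave arcs of a known radius, called *dents*. They show that the dents can be ignored when the region is offset by a larger radius, which keeps a cascade of offsets at linear size.

Two disks produce a similar cascade: each center is confined to an $r_i$-inset, and the insets interact at the larger distance $r_1+r_2$. The theorem of [6] does not apply directly, because dents do affect connectivity. What carries over is the idea that dents of known radius are too weak to cause a blow-up in complexity. We show that in most directions a small piece of an inset can be swept as if it had no dents (Lemma 10). This reduces two such pieces to two chains. The bounded curvature of the dents then implies that the distance between the chains has only linearly many relevant critical points (Theorem 13). We assemble the local solutions with a coordination-diagram argument adapted from [4].

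**Organization.** Section 2 presents the algorithm and analyzes it, given two building blocks. These are a cover of the insets by cells, constructed in Section 3, and a roadmap for each pair of cells, constructed in Section 4. Section 5 lists open problems.

## 2 The Decision Algorithm

We work on a real RAM with square roots. The region $W$ is closed and bounded, and touching is allowed. Put
$$R:=r_1+r_2,\qquad r:=\min(r_1,r_2),\qquad \delta:=r/1000 .$$
We treat $\rho$, and hence $R/\delta$, as a constant.

Let $F_i:=\{x\in W\mid d(x,\partial W)\ge r_i\}$ be the $r_i$-inset. Its edges are segments and dents, the latter being arcs of radius $r_i$ around vertices of $W$. Isolated points and corridors of width zero may occur. A *normal* at $z\in\partial F_i$ is a vector $(z-p)/r_i$ with $p\in\partial W$ and $|z-p|=r_i$. The inset has $O(n)$ vertices and edges, and its vertices have $O(n)$ normals in total. All of these are obtained from the Voronoi diagram of $\partial W$ in $O(n\log n)$ time [12, 18].

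A *configuration* $(x,y)\in F_1\times F_2$ is *free* if $|x-y|\ge R$, and *blocked* otherwise. A *motion* is a path of free configurations. Let $s=(s_1,s_2)$ and $t=(t_1,t_2)$ be the start and the target, and let $C_i$ be the component of $F_i$ containing $s_i$. We assume $t_i\in C_i$, since otherwise the answer is NO. The sets of configurations that we consider are semialgebraic, so their components are connected by semialgebraic paths.

A *move* is a motion in which one disk rests while the other follows a segment, or a contiguous part of a stored chain of segments and arcs. It is recorded by its endpoints and a pointer to the chain.

**Definition 1.** A *frame* is a bounded intersection $K$ of $O(1)$ closed half-planes. A *cell* of $C_i$ with frame $K$ is a component $\varphi$ of $C_i\cap K$. Its *size* $|\varphi|$ counts its vertices and the normals at them. The cell is *small* if $K$ fits into an axis-parallel square of side $4\delta$. It is *plain* if it is a convex polygon, possibly degenerate, with $O(1)$ vertices. Two cells are *near* if their frames have distance at most $R$.

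**Definition 2.** For cells $\varphi$ of $C_1$ and $\psi$ of $C_2$, let $\mathcal F(\varphi,\psi)$ be the set of free configurations in $\varphi\times\psi$. A *roadmap* for $(\varphi,\psi)$ is a graph whose nodes are configurations and whose edges are moves, all within $\mathcal F(\varphi,\psi)$, such that nodes in the same component of $\mathcal F(\varphi,\psi)$ are connected in the graph. It comes with a procedure that, in $O(\log n)$ time, joins any $z\in\mathcal F(\varphi,\psi)$ to a node $\mathrm{link}_{\varphi,\psi}(z)$ by $O(1)$ moves within $\mathcal F(\varphi,\psi)$.

The following two statements are proved in Sections 3 and 4.

**Theorem 3.** *In $O(n\log n)$ time one can compute families $\mathcal C_i$ of cells of $C_i$, and all near pairs in $\mathcal C_1\times\mathcal C_2$, such that:*

- *(a) $\mathcal C_i$ consists of* basic cells*, which cover $C_i$, and* overlaps*. The overlaps are the components of the intersections of two distinct basic cells, their* parents*. The frame of an overlap is the intersection of its parents' frames.*
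- *(b) The cells have total size $O(n)$, and every point lies in $O(1)$ of them.*
- *(c) The sum of $|\varphi|+|\psi|$ over all near pairs is $O(n)$.*
- *(d) Every cell is small or plain. The cells of a near pair are both small or both plain.*

**Theorem 4.** *After $O(n\log n)$ preprocessing, a roadmap of size $O(N)$, where $N=|\varphi|+|\psi|$, can be built in $O(N\log n)$ time for each near pair in $\mathcal C_1\times\mathcal C_2$. For every other pair, a roadmap with one node can be built in $O(1)$ time. The stored chains have total size $O(n)$.*

**Decision algorithm.** Call a pair $(\varphi,\psi)\in\mathcal C_1\times\mathcal C_2$ *relevant* if it is near, or $t_1\in\varphi$, or $s_2\in\psi$. A relevant pair stays relevant when an overlap is replaced by one of its parents.

> **Algorithm 1.** Coordinate$(W,r_1,r_2,s,t)$
>
> 1. Compute $\mathcal C_1$, $\mathcal C_2$ and the relevant pairs.
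> 2. $G\leftarrow$ the disjoint union of the roadmaps of all relevant pairs.
> 3. For each relevant pair $(\varphi,\psi)$ and each node $v$ of its roadmap, join $v$ in $G$ to $\mathrm{link}_{\varphi',\psi}(v)$ for each parent $\varphi'$ of $\varphi$, and to $\mathrm{link}_{\varphi,\psi'}(v)$ for each parent $\psi'$ of $\psi$.
> 4. Link each of $s$ and $t$ to $G$, using a pair of basic cells that contains it.
> 5. **If** $s$ and $t$ are connected in $G$ **then** return YES **else** return NO.

The algorithm skips almost all pairs of cells, and we have to show that they are not needed. Call a free configuration $(x,y)$ *special* if $|x-y|=R$, or $x=t_1$, or $y=s_2$. Every pair of cells that contains a special configuration is relevant. The next lemma is a version of the reduction to contact configurations in [4].

**Lemma 5.** *If there is a motion from $s$ to $t$, then some connected set of special configurations contains $s$ and $t$.*

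*Proof.* Let $(\pi_1,\pi_2)$ be the motion, parameterized over $[0,1]$. On the triangle $T=\{(u,v)\mid 0\le v\le u\le1\}$ define $h(u,v):=|\pi_1(u)-\pi_2(v)|-R$. Then $h\ge0$ on the hypotenuse. Let $Z$ consist of the zeros of $h$ and of those points of the legs $v=0$ and $u=1$ where $h\ge0$. The set $Z$ is compact, and $(\pi_1(u),\pi_2(v))$ is special for all $(u,v)\in Z$. It suffices to show that $(0,0)$ and $(1,1)$ lie in one component of $Z$.

If they do not, $Z$ splits into two disjoint compact sets, each containing one of these corners. Then a path in $T\setminus Z$ leads from the hypotenuse to a leg. (Apply the Hex theorem to a fine tiling in which the tiles meeting $Z$ are black.) Along this path $h$ starts positive, ends negative, and never vanishes, a contradiction. ∎

**Theorem 6.** *Algorithm 1 returns YES if and only if there is a motion from $s$ to $t$.*

*Proof.* Every edge of $G$ represents a motion, so the answer YES is always correct.

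For the converse, let $z=(x,y)$ be special, and choose basic cells $\varphi\ni x$ and $\psi\ni y$. Label $z$ with the component of $G$ that contains $\mathrm{link}_{\varphi,\psi}(z)$. We claim that the label does not depend on the choice.

Let $\varphi'\ni x$ be another basic cell, and let $\chi$ be the overlap of $\varphi$ and $\varphi'$ containing $x$. The pair $(\chi,\psi)$ is relevant; let $v:=\mathrm{link}_{\chi,\psi}(z)$. Since $v$ and $z$ lie in one component of $\mathcal F(\varphi,\psi)$, the nodes $\mathrm{link}_{\varphi,\psi}(z)$ and $\mathrm{link}_{\varphi,\psi}(v)$ are connected, and step 3 joins the latter to $v$. The same holds for $\varphi'$. Changing $\psi$ is symmetric, which proves the claim.

The sets $\mathcal F(\varphi,\psi)$ have finitely many components, all compact, and the special configurations in one component share their label. Hence the labels partition the special configurations into finitely many relatively closed classes. By Lemma 5, if a motion exists, then $s$ and $t$ have the same label. ∎

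**Theorem 7.** *For every fixed ratio of the radii, Problem 1 can be decided in $O(n\log n)$ time. If a motion exists, one with $O(n)$ moves is found within the same time.*

*Proof.* By Theorem 3 there are $O(n)$ relevant pairs. By Theorems 3(c) and 4, their roadmaps have total size $O(n)$ and take $O(n\log n)$ time to build. Step 3 performs at most four link operations per node. A simple path in $G$ has $O(n)$ edges, each standing for $O(1)$ moves. ∎

**Optimality.** A standard maximum-gap argument gives a matching bound.

**Proposition 8.** *An algebraic computation tree for Problem 1 has depth $\Omega(n\log n)$, even for unit disks.*

*Proof.* Let $m\ge2$ and $\varepsilon=1/(10m^2)$. For $z\in[1,2m]^m$, take the room $[0,2m+1]\times[-9,9]$ with square holes of side $\varepsilon$ whose lower left corners are $(z_j,2j\varepsilon)$. The first disk has to move from $(2,-3)$ to $(2,3)$. The second starts and ends at $(2,7)$.

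If $z$ is a permutation of the numbers $j(2m+1)/(m+1)$, $1\le j\le m$, then all gaps are narrower than $2$ and the answer is NO. If two coordinates of $z$ agree, some gap has width at least $2+1/m-\varepsilon$ and the answer is YES. So the NO-instances form at least $m!$ components. Deciding a subset of $\mathbb R^m$ with $M$ components requires depth $\Omega(\log M-m)$ [5]. ∎

## 3 Covering the Insets

**The shape of small cells.** A small square may contain $\Omega(n)$ edges of an inset, but their total length is small. Bounds of this kind are known; see [8] for unions of disks.

**Lemma 9.** *Inside an axis-parallel square of side $\ell\le r$, the boundary $\partial F_i$ has length at most $6\ell$.*

*Proof.* Consider the boundary points $z$ in the square that have a normal $\nu=(z-p)/r_i$ with vertical component at least $1/\sqrt2$. The point at distance $u\in(0,\ell]$ below $z$ has squared distance at most $r_i^2-\sqrt2\,ur_i+u^2<r_i^2$ from $p$, so it is not in $F_i$. Thus each vertical line contains at most one such $z$. The boundary has absolute slope at most $1$ at these points, so they contribute length at most $\sqrt2\,\ell$. The other three axis directions are symmetric. ∎

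A direction is *regular* for a cell $\varphi$ if it is not orthogonal to a normal at any point of $\varphi\cap\partial F_i$, and not parallel to any line defining the frame. By Lemma 9, the dents of a small cell turn by a total angle of at most
$$24\delta/r=0.024 .\tag{3.1}$$
Hence its irregular directions form $O(|\varphi|)$ intervals and points of total measure at most $0.024$.

**Lemma 10.** *If the vertical direction is regular for $\varphi$, then*
$$\varphi=\{(a,h)\mid a\in I,\ f(a)\le h\le \bar f(a)\}$$
*for an interval $I$ and continuous functions $f,\bar f$. The graph of $f$, called the* floor*, consists of $O(|\varphi|)$ segments and dents. From left to right, its slope decreases along dents and does not decrease at vertices.*

*Proof.* Near a point $z\in\varphi$, the cell is described by the constraints that are tight at $z$. These are half-planes of the frame and conditions $d(\cdot,e)\ge r_i$ for edges $e$ of $W$. Each excludes an open convex set with a $C^1$ boundary whose tangent at $z$ is not vertical. Locally, it therefore reads $h\ge l(a)$ with $l$ concave, or $h\le u(a)$ with $u$ convex.

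Let $S$ be a maximal vertical segment in $\varphi$, possibly a point. Constraints of the first kind are tight only at its bottom, those of the second kind only at its top, and both kinds occur. In a neighborhood of $S$, the cell is thus given by $\max l(a)\le h\le\min u(a)$. The functions are semialgebraic, so in a small enough neighborhood the values $a$ with $\max l(a)\le\min u(a)$ form an interval.

It follows that, as a vertical line sweeps over $\varphi$, its maximal segments in $\varphi$ vary continuously and never split or merge. Since $\varphi$ is connected, each line carries at most one of them. Finally, $f$ is locally a maximum of concave $C^1$ functions, which gives the statement about slopes. ∎

**Constructing the cells.** We now prove Theorem 3. Lemma 9 has the following consequence:

$(*)$ *A set of diameter at most $6\delta$ meets only $O(1)$ edges of $C_i$ that have no endpoint within distance $\delta$ of the set.*

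Indeed, each such edge has length at least $\delta$ inside a common square of side $8\delta$.

Take an axis-parallel grid whose consecutive lines are between $\delta$ and $2\delta$ apart. A closed box of the grid is *active* if it is within distance $3R$ of a vertex of $W$, $C_1$ or $C_2$. There are $O(n)$ active boxes. We construct only the $O(n)$ grid lines around them; after sorting the vertex coordinates, this needs no floor function. Let $U$ be the union of the inactive boxes. There are two types of basic cells.

*First type.* For an active box $B$, let $K_u$ be its Minkowski sum with $[-u,u]^2$. The $L_\infty$-distance to $B$ is 1-Lipschitz, so Lemma 9 gives
$$\int_0^\delta \#(\partial K_u\cap\partial C_i)\,du\ \le\ \mathrm{length}(\partial C_i\cap K_\delta)\ \le\ 24\delta .$$
Choose $u\in(0,\delta)$ with at most $24$ intersection points. The components of $C_i\cap K_u$ become basic cells, and they are small. Since $C_i$ is connected, either it lies in $K_u$ or each of these components meets $\partial K_u$. So there are at most $24$ of them.

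*Second type.* The set $U$ meets no dent and no vertex of $C_1$ or $C_2$. The edges lie on level sets of $d(\cdot,\partial W)$, so within $U$ they are segments that are disjoint or identical. Clip the edges of both $C_1$ and $C_2$ to $U$, and form one vertical decomposition of $U$ with respect to all of them. The clipped edges of $C_i$ and the closed trapezoids contained in $C_i$ become basic cells, each being its own frame. They are plain and cover $C_i\cap U$.

Two basic cells of $C_i$, with frames $K$ and $K'$, have $O(1)$ overlaps. If both are of the first type, the boundary of $K\cap K'$ contains at most $48$ points of $\partial C_i$, and we argue as before. Otherwise $K\cap K'$ is a convex subset of $C_i$. Adding all overlaps establishes (a).

**Complexity analysis.** We first show that every box meets the frames of only $O(1)$ cells. This is clear for the first type. By $(*)$, an inactive box meets $O(1)$ edges. The vertical walls of the decomposition start at corners of $U$ and at endpoints of clipped edges on $\partial U$. So there are $O(n)$ walls, and $O(n)$ cells of the second type. A wall through the interior of an inactive box starts on the top or bottom side of the maximal vertical stack of inactive boxes containing that box. These two sides carry $O(1)$ starting points. Hence every inactive box is cut into $O(1)$ pieces. This proves the claim for the second type, and it follows for the overlaps.

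Consequently, a small cell is near $O(1)$ cells. Any other cell is of the second type or an overlap of two such cells, and has size $O(1)$. The sides of these cells do not cross. The distance between two of them is therefore attained at a corner of one, and each corner is within distance $R$ of $O(1)$ cells. So the number of near pairs is linear in the number of cells. Applied to the basic cells, this shows that there are $O(n)$ overlaps.

Each vertex of $C_i$ lies in $O(1)$ cells, and each cell has $O(1)$ further vertices. This gives (b), and the count of near pairs then gives (c).

For (d), a cell that is not small is plain and lies in $U$. Consider a small cell near it. Its frame has distance more than $2R-6\delta$ from all vertices of $W$, $C_1$ and $C_2$, and thus meets no dent. By $(*)$ it is cut by $O(1)$ disjoint straight edges, so the small cell is plain too.

It remains to bound the running time. By $(*)$, there are $O(n)$ incidences between edges and the enlarged boxes $K_\delta$, and a plane sweep reports them. Each incident edge changes $\#(\partial K_u\cap\partial C_i)$ at $O(1)$ values of $u$, so a suitable $u$ is found by sorting. Clipping and decomposing are sweeps of total size $O(n)$. To find intersecting or near pairs, we enlarge all frames by $[-R,R]^2$. By the counting argument above, the enlarged frames have an arrangement of size $O(n)$ and constant depth, which one more sweep constructs. The total time is $O(n\log n)$. This proves Theorem 3. ∎

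## 4 Coordinating Two Cells

We prove Theorem 4, starting with two easy cases.

**Pairs that are not near.** Here all of $\varphi\times\psi$ is free, and any configuration serves as the only node. Two points of a plain cell are joined by a segment. For each small cell we precompute the floor in one regular direction. Two of its points are then joined by dropping to the floor, following it, and rising again.

**Plain pairs.** The function $|x-y|$ is convex on the polytope $\varphi\times\psi$. The roadmap consists of the free vertices and the entirely free edges of this polytope. To link a configuration, move $x$ along a line to $\partial\varphi$ and then to a corner, each time in a direction in which the distance does not decrease. Then do the same for $y$.

A free path between vertices can be pushed out of the faces of dimension at least two, in order of decreasing dimension. If a face is entirely free, reroute the path along its boundary. Otherwise, project the path to the boundary from a blocked point in the relative interior of the face. By convexity, it remains free.

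**From small cells to chains.** By Theorem 3(d), the remaining case is a near pair of small cells. Both have diameter less than $6\delta$. Pick $x_0\in\varphi$ and $y_0\in\psi$. If $|x_0-y_0|<R-12\delta$, no configuration is free and the roadmap is empty.

Otherwise, by (3.1), some direction within angle $0.03$ of $y_0-x_0$ is regular for both cells. We find one by sorting and make it the upward direction. Since $R\ge2000\delta$, every vector $y-x$ with $x\in\varphi$ and $y\in\psi$ then makes an angle of at most $0.04$ with the upward direction. Its length is at most $2R$.

**Lemma 11.** *In $O(N\log n)$ time one can find a contiguous part $\alpha$ of the floor of $\varphi$ and a contiguous part $\beta$ of the upper boundary of $\psi$, both of absolute slope at most $1/\sqrt3$, with the following property. There is a continuous retraction $\varphi\times\psi\to\alpha\times\beta$ under which every configuration reaches its image by at most four steps, each moving one disk without decreasing $|x-y|$.*

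*Proof.* Let $\theta(a)$ be the inclination angle of the floor, defined except at vertices. By Lemma 10 and (3.1), $\theta(a')\ge\theta(a)-0.024$ whenever $a<a'$. Let
$$a^-:=\inf\{a\mid\theta(a)>-\pi/8\},\qquad a^+:=\sup\{a>a^-\mid\theta(a)<\pi/8\}.$$
If the first set is empty, let $a^-$ be the right end of the floor. If the second is empty, let $a^+:=a^-$. Let $\alpha$ be the floor over $[a^-,a^+]$. There, $|\theta|\le\pi/8+0.024<\pi/6$.

Drop $x$ vertically to the floor. If it lands outside $\alpha$, slide it along the floor to the nearer end of $\alpha$. This defines a continuous retraction onto $\alpha$. The direction of travel is always within $3\pi/8$ of the downward direction, so it makes an acute angle with $x-y$ for every $y\in\psi$. Hence the distance increases. The construction for $\psi$ is the same, upside down. ∎

The retraction maps free paths to free paths. It therefore suffices to build a roadmap for $\alpha\times\beta$, and $\alpha$ and $\beta$ are the only chains that we store for this pair.

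Write $\alpha$ as the graph of $f$, with vertices at $a_0<\dots<a_m$, and $\beta$ as the graph of $g$, with vertices at $b_0<\dots<b_k$. On the rectangle $Q=[a_0,a_m]\times[b_0,b_k]$ define
$$D(a,b):=g(b)-f(a)\in(0,2R],\qquad H(a,b):=\tfrac12\big((a-b)^2+D(a,b)^2\big).$$
A point of $Q$ is free if and only if $H\ge R^2/2$. From now on, "horizontal" and "vertical" refer to the $(a,b)$-plane, where every free axis-parallel segment is a move. We denote right and left partial derivatives by superscripts $+$ and $-$.

**Proposition 12.** *Let $L:=4R/r$. On each product of an edge of $\alpha$ and an edge of $\beta$, the function $H$ is convex, with $1\le H_{aa},H_{bb}\le L$ and $H_{ab}\le-1/2$. At the inner vertices of the chains, $H_a^+\le H_a^-$ and $H_b^+\le H_b^-$. Moreover, $H_a^\pm$ is continuous in $b$, and $H_b^\pm$ is continuous in $a$.*

*Proof.* On an edge, $f$ is concave and $g$ is convex. So $D$ is positive and convex, and $H$ is convex. We have
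$$H_a=a-b-Df',\qquad H_{aa}=1+f'^2-Df'',\qquad H_{ab}=-1-f'g' .$$
The slopes are at most $1/\sqrt3$ in absolute value, and the dents have radius at least $r$. Hence $0\le-f''\le(4/3)^{3/2}/r$, which gives the bounds. At a vertex, $f'$ can only jump upward by Lemma 10. The statements for $b$ are symmetric. ∎

If one chain is a single point, the free vertices and entirely free edges of the other form a roadmap, by convexity. So assume $m,k\ge1$.

**Counting critical points.** The vertices of the chains divide $Q$ into $mk$ rectangles, too many to inspect. As in Canny's roadmap method [9], we consider the points that are critical in one variable:
$$\Gamma:=\{(a,b)\in Q\mid a_0<a<a_m,\ H_a^+\le0\le H_a^-\},$$
$$\Gamma':=\{(a,b)\in Q\mid b_0<b<b_k,\ H_b^+\le0\le H_b^-\}.$$
We split $\Gamma$ into fewer than $2m$ disjoint *pieces*: its parts $\sigma_i$ on the lines $a=a_i$, and its parts $\gamma_i$ in the open strips $a_{i-1}<a<a_i$.

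Since $H_a^\pm$ decreases in $b$, a nonempty $\sigma_i$ is a vertical segment or a point. Within a strip, $H_a$ is continuous, strictly increasing in $a$ and strictly decreasing in $b$. So a nonempty $\gamma_i$ is the graph of a continuous, strictly increasing function over an interval. Thus every piece is connected and meets each horizontal line at most once. We split $\Gamma'$ in the same way, and call its piece on the line $b=b_j$ the segment $\tau_j$.

Neither $\Gamma$ nor $\Gamma'$ need be monotone, and two zigzagging curves can cross quadratically often. The bounded curvature of the dents rules this out.

**Theorem 13.** *At most $2(4L+3)(m+k)$ pairs of a piece of $\Gamma$ and a piece of $\Gamma'$ intersect.*

*Proof.* Let $(a,b),(a',b')\in\Gamma$ with $a<a'$ and $b<b'$. By Proposition 12,
$$0\le H_a^-(a',b')\le H_a^+(a,b')+L(a'-a)\le H_a^+(a,b)-\tfrac12(b'-b)+L(a'-a).$$
Since $H_a^+(a,b)\le0$, we obtain $b'-b\le2L(a'-a)$. Define $\omega(a,b):=4La-b$. Then
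$$|\omega(z)-\omega(z')|\ge\|z-z'\|_\infty\qquad\text{for all }z,z'\in\Gamma .$$
If one point is strictly to the upper right of the other, this follows from the preceding inequality. In all other cases it is immediate.

Measure diameters in the $L_\infty$-norm. Then $\omega$ maps the pieces of $\Gamma$ to disjoint intervals, each at least as long as the diameter of its piece. An arbitrary set of diameter $d>0$ is mapped into an interval of length $(4L+1)d$. It therefore meets at most $4L+3$ pieces of $\Gamma$ of diameter at least $d$. A single point meets at most one piece. By symmetry, the same holds for $\Gamma'$.

As is customary for low-density scenes [16], we charge each intersecting pair to a piece of smaller or equal diameter. No piece is charged more than $4L+3$ times. ∎

**The roadmap.** We call the nonempty $\sigma_i$ and the two vertical sides of $Q$ *posts*. The *events* are

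1. the endpoints of the posts,
2. the points $(a_0,b_j)$ and $(a_m,b_j)$, and
3. the points of $\Gamma\cap\tau_j$ for $0<j<k$.

By Theorem 13 there are $O(N)$ events. From each event, draw horizontal segments within $Q$ to the nearest post strictly to its left and strictly to its right. Together with the posts and $\partial Q$, they form a subdivision $\mathcal S$ of size $O(N)$. Its faces are rectangles whose vertical sides lie on posts.

Call a function on an interval *unimodal* if it first strictly decreases and then strictly increases, where either part may be missing.

**Lemma 14.** *The function $H$ is unimodal on every edge of $\mathcal S$, and on every horizontal cross-section through the interior of a face. The blocked points of a closed face form a path-connected set, if there are any.*

*Proof.* Consider a horizontal segment whose relative interior meets no post. Between vertices of $\alpha$, the derivative $H_a$ strictly increases. At an inner vertex we have $H_a^+\le H_a^-$, and the point is not in $\Gamma$, so both derivatives have the same nonzero sign. Thus $H_a$ changes sign at most once, from negative to positive. The same argument applies to $H_b$ on a vertical edge, whose relative interior contains no event and hence no point of any $\tau_j$.

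Now let $[a_i,a_{i'}]\times[b',b'']$ be a face. There is no event in $[a_i,a_{i'}]\times(b',b'')$. For $b\in(b',b'')$, let $a^*(b)$ be the unique minimizer of $H(\cdot,b)$ on $[a_i,a_{i'}]$, and let $\mu(b)$ be the minimum. By uniqueness, $a^*$ is continuous. By the sign argument above, it never equals a vertex strictly between $a_i$ and $a_{i'}$. So it stays within one closed edge of $\alpha$. Minimizing a convex function over one variable preserves convexity, and hence $\mu$ is convex between consecutive vertices of $\beta$.

Let $b_j\in(b',b'')$ and $z:=(a^*(b_j),b_j)$. Either $H_a$ vanishes at $z$, or $z$ lies on a post. Since $z$ is not an event, it is not on a vertical side of $Q$. So $z\in\Gamma$, and therefore $z\notin\tau_j$. Thus $H_b^+(z)$ and $H_b^-(z)$ have the same nonzero sign.

We apply Danskin's theorem [10] on either side of $b_j$: if a $C^1$ function on a compact rectangle has a unique minimizer in $a$ at some $b$, then the one-sided derivatives of its minimum at $b$ equal the partial derivative at that minimizer. It follows that both one-sided derivatives of $\mu$ at $b_j$ have the same nonzero sign. Hence, once $\mu$ increases, it keeps increasing, and its sublevel sets are intervals.

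By continuity, the sublevel sets of $\mu$ and of all cross-sections are intervals on the closed face as well. The blocked set is relatively open in the face, its horizontal cross-sections are intervals, and its projection to the $b$-axis is an interval. Such a set is path-connected. ∎

**Corollary 15.** *The free vertices and the entirely free edges of $\mathcal S$ form a roadmap, which can be built in $O(N\log n)$ time.*

*Proof.* Suppose that a free path crosses a face between boundary points $p$ and $q$. If both boundary arcs between $p$ and $q$ contained a blocked point, Lemma 14 would join these points by a blocked path in the face. That path would meet the free path, which is impossible. So one of the arcs is free. Thus every free path between vertices of $\mathcal S$ can be rerouted along free edges.

To link a free point, locate it in $\mathcal S$. Unless it is already on a post or at a vertex, move it horizontally, in a direction in which $H$ increases, until it is. Then, if necessary, move it vertically to a vertex in the same manner. By unimodality, both moves are free.

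For the construction, recall that $H_a^\pm$ is monotone in $b$ and $H_b^\pm$ is monotone in $a$. Binary search along the chains therefore yields all $\sigma_i$, all $\tau_j$, and the $b$-ranges of all $\gamma_i$. Sweep a horizontal line over $Q$, and keep the pieces of $\Gamma$ that it meets in a search tree. Their order is fixed, since their $a$-ranges are disjoint. At $b=b_j$, the pieces meeting $\tau_j$ are consecutive in the tree, so they are reported in logarithmic time plus constant time each. This gives all events.

A second sweep builds $\mathcal S$, which we preprocess for point location. Finally, on each edge a binary search on the sign of the derivative finds the minimum of $H$, and so decides whether the edge is entirely free. ∎

Together with Lemma 11, this settles the last case of Theorem 4. The stored chains have total size $O(n)$ by Theorem 3(b) and (c). The proof of Theorem 7 is now complete. The ratio $\rho$ entered only through $L=O(\rho)$ and through the $O(\rho^2)$ boxes within distance $O(R)$ of a point, so all hidden constants are polynomial in $\rho$.

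## 5 Open Problems

We have shown that deciding reachability for two disks of comparable size is asymptotically no harder than for one. Several questions remain. (i) Can the dependence on $\rho$ be removed? Both the cover and Theorem 13 deteriorate when one disk is much smaller than the other. (ii) A move may follow many edges of a chain, so for a motion written out edge by edge we only obtain the bound $O(n^2)$. Is there always a motion with near-linearly many edges? (iii) Can a structure of near-linear size answer reachability queries for arbitrary start and target configurations in polylogarithmic time? (iv) Can the cubic bound for three disks be improved in a similar way? A disk squeezed between two others has no direction in which it can retreat from both, so Lemma 11 does not extend directly.
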